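\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\newtheorem{defn}[lem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\title{Trichel Pulses in an Ionized Gas\\ with Spherical Cathode Emission}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Morrow model of gas ionization between two concentric spheres. The inner sphere is the cathode and the voltage is held constant. For every ratio of the radii and every secondary emission coefficient $0<\ga\le 1/30$, we find an open set of the remaining parameters in which the discharge ignites but never becomes steady. Every small nonzero radial ionization grows into an endless train of sharp current pulses, separated by long intervals of exponentially small current. There is also an exactly periodic train. At large overvoltage its charge per pulse obeys an equal-area rule that involves only $\ga$, and its frequency is of the order of the overvoltage. These are the characteristic features of the pulses observed by Trichel in 1938.
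\end{abstract}

\begin{description}
\item[{\it Keywords:}] Morrow model, negative corona, Trichel pulse, relaxation oscillation, periodic solution
\item[{\it 2020 Mathematics Subject Classification:}] 35M33, 35B10, 35B25, 35B40, 76X05
\end{description}

\section{Introduction}

\subsection{Ionization model}

A gas between two electrodes begins to conduct when the voltage passes a threshold. This paper is about what the current does afterwards. The gas fills the shell $1<r<R$ in $\mathbb R^3$, with the cathode at $r=1$ and the anode at $r=R$. Any other inner radius reduces to this one by scaling. The ion density $\rho_i$, the electron density $\rho_e$ and the electrostatic potential $-\Phi$ obey
\begin{subequations}\label{M}
\begin{gather}
\partial_t\rho_i+\nabla\cdot(\rho_i\bm u_i)
=\partial_t\rho_e+\nabla\cdot(\rho_e\bm u_e)
=k_e\,a|\nabla\Phi|e^{-b/|\nabla\Phi|}\rho_e,\\
\Delta\Phi=\rho_i-\rho_e,\qquad \bm u_i=k_i\nabla\Phi,\qquad
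\rho_e\bm u_e=-k_e(\rho_e\nabla\Phi+\nabla\rho_e),\\
\rho_i=\rho_e=\Phi=0\quad\text{at }r=R,\\
\rho_e\bm u_e\cdot\bm n=-\ga\rho_i\bm u_i\cdot\bm n,\quad \Phi=\lambda\quad\text{at }r=1.
\end{gather}
\end{subequations}
Here $k_i,k_e$ are the mobilities, $a,b$ are Townsend's ionization constants, $\ga$ is the number of electrons released per ion striking the cathode, and $\lambda$ is the voltage. All six are positive constants. This is exactly the system considered by Strauss and Suzuki in \cite{SS4}. It has no external circuit and no time-dependent forcing.

\subsection{Physical and mathematical background}

Trichel \cite{Tr} discovered that the discharge at a curved cathode carries its current in short, regular pulses even though the voltage is constant. The charge in a pulse is nearly independent of the voltage and of the gap, so the frequency is nearly proportional to the mean current. Many charge clouds from earlier pulses are in transit at once. See Lama and Gallo \cite{LG}. Morrow's paper \cite{Mo}, from which the model takes its name, is a numerical study of such a pulse. Trains of pulses have since been computed many times, for instance in \cite{Na,Fe}. For the opposite polarity, Budd \cite{Bu} found oscillations by asymptotic and numerical methods.

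The rigorous theory of \eqref{M} has concentrated on ignition and on steady states. Suzuki and Tani established local solvability \cite{ST1}. For parallel plates without secondary emission, they also showed that the non-ionized gas loses stability at a sparking voltage \cite{ST2}. Strauss and Suzuki extended that result to annular regions \cite{SS3}. They constructed global curves of steady discharges between plates \cite{SS1,SS2} and between spheres \cite{SS3,SS4}, with secondary emission in \cite{SS2,SS4}. For a related model with diffusing ions, He \cite{He} recently gave sufficient conditions for the stability of steady states. These works leave open whether a solution of \eqref{M} that ignites goes on to approach a steady state. We know of no earlier proof that \eqref{M} has a nonconstant periodic solution, nor of a proof that Trichel pulses occur in any drift--diffusion model.

We borrow two general ideas. One is the limit of large activation energy, familiar from combustion theory, which here confines the ionization to a thin layer. The other is the entry--exit relation for delayed loss of stability \cite{DS}, which is used to construct relaxation oscillations of ordinary differential equations, as in \cite{HW}.

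\section{Main results}

Let $E_0=\lambda R/(R-1)$ be the field at the cathode in the absence of charge. We define
\begin{gather*}
\de=\frac{E_0}{b},\qquad \mu=\frac{k_i}{k_e},\qquad \nu=\frac{2b}{E_0^2},\qquad
\ve=\mu+\nu+\frac\de\mu,\\
\La=\log\Big(1+\frac1\ga\Big),\qquad A=\log\Big(\frac{a\de e^{-1/\de}}{2\La}\Big).
\end{gather*}
For fixed $R$ and $\ga$, the numbers $\de,\mu,\nu>0$ and $A\in\mathbb R$ can be prescribed independently. For small $\de$, the integral of $ae^{-b/|\nabla\Phi|}$ across the empty gap is approximately $\La e^A$. Thus $A=0$ is Townsend's breakdown condition, and we call $A$ the \emph{overvoltage}. One unit of $A$ corresponds to a relative change of about $\de$ in $\lambda$. Smallness of $\ve$ means that ions are much slower than electrons, that diffusion is weak, and that ions cross the ionization layer in less time than electrons cross the gap.

We consider radial solutions. Measure time in units of $\de/(2k_iE_0)$ and set
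\[
y=\frac{2(r^3-1)}{3\de},\quad Y=\frac{2(R^3-1)}{3\de},\quad
\rho_i=2E_0n,\quad \rho_e=2E_0\mu f,\quad -r^2\partial_r\Phi=E_0v,\quad v=1+\de u .
\]
Write the harmonic function $(R/r-1)/(R-1)$ as $w(y/Y)$, and put $w=0$ on $[1,\infty)$. Then $w$ is convex, $w(0)=1$, and there are constants such that $0<w_1\le -w'\le w_0$ on $[0,1]$, with one-sided derivatives at the endpoints. As long as $v>0$, problem \eqref{M} is equivalent to the following system on $0<y<Y$:
\begin{subequations}\label{P}
\begin{gather}
n_t-(vn)_y=\al f,\qquad \mu f_t+(vf-Df_y)_y=\al f,\label{Pa}\\
u(y,t)=\int_0^Y\big(\bm 1_{y'<y}-w(y'/Y)\big)(\mu f-n)(y',t)\,dy',\label{Pb}\\
n=f=0\ \text{ at }y=Y,\qquad vf-Df_y=\ga j\ \text{ at }y=0,
\end{gather}
\end{subequations}
where
\[
j(t)=(vn)(0,t),\qquad D=\nu r^4,\qquad
\al=\La e^A\,vr^{-2}\,\om\,e^{r^2u/v},\qquad \om=e^{-(r^2-1)/\de}.
\]
Note that $\om'=-\om/r$, so that $e^{-y}\le\om\le e^{-y/R}$. The conduction current at the cathode is $(1+\ga)j$. The time in which an electron crosses the gap is
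\[
T=\mu Y,
\]
and $T\to\infty$ as $\ve\to0$.

\begin{defn}
The \emph{length} and \emph{charge} of a time interval $[t',t'']$ are $p=t''-t'$ and $q=(1+\ga)\int_{t'}^{t''}j\,dt$. Given $\eta,\tau,c_*>0$, we say that a solution \emph{fires once} in this interval if some subinterval of length at most $\tau$ has charge at least $(1-\eta)q$, and
\[
j(t)\le e^{-c_*T}\quad\text{for }\ t'+\eta p\le t\le t''-\eta p .
\]
\end{defn}

\begin{thm}\label{T1}
Let $R>1$ and $0<\ga\le1/30$. There are constants $A_0,C_0$, depending only on $R$ and $\ga$, with the following property. For every $A_1>A_0$ and $\eta\in(0,\frac12)$ there exist $\ve_0,\tau,c_*>0$ such that the following holds whenever $A\in[A_0,A_1]$ and $\ve<\ve_0$.

Let the initial densities be radial, Lipschitz, nonnegative, zero on the anode, not both identically zero, and sufficiently small in the maximum norm. Then the solution of \eqref{M} is global and bounded. There are times $t_1<t_2<\cdots$ such that it fires once in every interval $[t_k,t_{k+1}]$, and the charges and lengths of these intervals satisfy
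\begin{equation}\label{bounds}
C_0^{-1}\le q_k\le C_0,\qquad C_0^{-1}\frac TA\le p_k\le C_0\frac TA .
\end{equation}
\end{thm}

The required smallness of the data may depend on all the parameters, but $\tau$ and $c_*$ do not depend on $\ve$. So $\limsup_{t\to\infty}j$ is bounded below independently of $\ve$, whereas $\liminf_{t\to\infty}j\le e^{-c_*T}$. In particular, {\it none of these solutions converges to a steady state}.

\begin{thm}\label{T2}
For the same parameters, \eqref{M} has a radial time-periodic solution with positive densities. It fires once per period, and its charge $q$ per period and its period $p$ satisfy \eqref{bounds}. Moreover,
\begin{equation}\label{law}
\operatorname{dist}(q,\mathcal Q_\ga)\le \eta+\theta(A),\qquad
\Big|\frac{R+2}{2(R^2+R+1)}\,\frac{qT}{p}-A\Big|\le C_0 .
\end{equation}
Here $\mathcal Q_\ga\subset(0,\infty)$ is a nonempty finite set that depends only on $\ga$. The function $\theta$ depends only on $R$ and $\ga$, and $\theta(A)\to0$ as $A\to\infty$.
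\end{thm}

The set $\mathcal Q_\ga$ is defined by the equal-area rule \eqref{area}. Thus \eqref{law} is a form of the empirical law of Trichel pulses: the possible limiting charges depend on neither the overvoltage nor the gap, and a higher voltage increases the frequency instead. In the original units the charge is $4\pi\de E_0q$ and the period is $(p/T)(R^3-1)/(3k_eE_0)$.

We do not prove that the periodic solution is unique or asymptotically stable, and we do not treat non-radial perturbations. The number $\ve_0$ is not explicit, so we make no claim about a particular gas. In air the slowly departing charge consists of negative ions. In \eqref{M} the condition $\de\ll\mu$ lets the electrons play that role.

The proof is arranged as follows. Section \ref{S3} studies a single pulse in the limiting cathode layer. Section \ref{S4} introduces the limiting map from one pulse to the next and finds a convex trapping set for it. Section \ref{S5} contains estimates for \eqref{P} that are uniform in $\ve$. In Section \ref{S6} we show that true solutions follow the limiting map, and in Section \ref{S7} we deduce both theorems.

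There are three main difficulties. First, a weak pulse reproduces itself to leading order, so its fate is decided by the next term. This term has the sign of amplification when $\ga\le1/30$. Second, the gap contains many electron clouds, so the map from pulse to pulse acts on measures. We control it through the ratio of the ignition level to the rate at which the field recovers. Third, each pulse is ignited by an exponentially small remnant of the previous one. This remnant must be bounded from both sides over times of order $T$.

\section{The cathode layer}\label{S3}

Letting $\ve\to0$ in \eqref{P} for bounded $y$ and $t$, with $z=A+u$, leads to the \emph{layer problem} on $y>0$:
\begin{equation}\label{L}
\begin{gathered}
n_t-n_y=\al f,\qquad f=\ga j\exp\int_0^y\al,\qquad j=n(0,t),\\
\al=\La e^{z-y},\qquad z(y,t)=x(t)-\int_0^yn,\qquad x'=-(1+\ga)j .
\end{gathered}
\end{equation}
The limit will be justified in Section \ref{S6}. We have $\al f=j\kappa[z]$, where $\kappa[z]=\ga\al\exp\int_0^y\al$. Put $N=\int_0^\infty n\,dy$ and $\cR[z]=\int_0^\infty\kappa[z]\,dy=\ga(\exp\int_0^\infty\al-1)$. Then
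\begin{equation}\label{Lid}
z_t=-(n+f),\qquad N'=(\cR[z]-1)j .
\end{equation}
When $z$ is a constant $x$, we write $\kappa_x$ and $\cR(x)$. Note that $\cR(0)=1$. Define the \emph{growth rate} $\sigma(x)>-1$ and the corresponding profile by
\begin{equation}\label{sig}
\int_0^\infty\kappa_x(y)e^{-\sigma(x)y}dy=1,\qquad
n_x(y)=\int_y^\infty e^{-\sigma(x)(y'-y)}\kappa_x(y')\,dy' .
\end{equation}
The function $\sigma$ is analytic and strictly increasing, with $\sigma(0)=0$. Both $\kappa_x$ and $n_x$ are comparable to $e^{-y}$, locally uniformly in $x$.

\subsection{A single pulse}

Let $\mathcal B$ be the space of continuous functions on $[0,\infty)$ with $e^{y/2}n(y)\to0$ at infinity, normed by $\sup e^{y/2}|n|$.

\begin{lem}\label{pulse}
For each $\xi>0$ there is $\rho\in(0,\sigma(\xi))$ such that, up to translation in time, \eqref{L} has exactly one solution with $n\ge0$, $n\not\equiv0$ and
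\begin{equation}\label{anc}
\|n(t)\|_{\mathcal B}+|x(t)-\xi|=O(e^{\rho t})\quad\text{as }t\to-\infty .
\end{equation}
It exists for all $t$, it has $j>0$, and its charge $q(\xi)=(1+\ga)\int_{\mathbb R}j\,dt$ is finite. Furthermore $(n,x)\to(0,\xi-q(\xi))$ as $t\to\infty$, $N\le q(\xi)$, $q(\xi)>\xi$, and $q$ is analytic in $\xi$.
\end{lem}

We call this solution the \emph{pulse ignited at $\xi$}.

\begin{proof}
The left shift is a $C_0$-semigroup on $\mathcal B$ of norm $e^{-t/2}$, and $(n,x)\mapsto n(0)\kappa[z]$ is analytic from $\mathcal B\times\mathbb R$ to $\mathcal B$. So \eqref{L} is an analytic semilinear equation with a line of equilibria $(0,\xi)$. Its linearization there is
\[
n_t=n_y+n(0)\kappa_\xi,\qquad x'=-(1+\ga)n(0).
\]
This is a finite-rank perturbation of the shift, so its essential growth bound is at most $-1/2$. Its eigenvalues in $\operatorname{Re}s>-1/2$ are $0$ and the roots of $\int\kappa_\xi e^{-sy}dy=1$. Since $\kappa_\xi>0$, the root $\sigma(\xi)$ is simple and all other roots have smaller real part.

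Choose $\rho\in(0,\sigma(\xi))$ to the right of the rest of the spectrum. By the strong unstable manifold theorem (see for instance \cite{CL}), the solutions satisfying \eqref{anc} form a curve tangent to the leading eigenvector. The curve consists of the equilibrium and two orbits, on which $j\sim\pm e^{\sigma(\xi) t}$ after translation. Since
\begin{equation}\label{char}
n(y,t)=\int_0^\infty(j\kappa[z])(y+s,t-s)\,ds ,
\end{equation}
the orbit with the plus sign has $n>0$ throughout.

On this orbit $z$ decreases in $t$, so $\kappa[z]\le\kappa_\xi$ and the solution is global. If $\int j\,dt$ were infinite, then $z\le x\to-\infty$. By \eqref{Lid} we would eventually have $N'\le-j/2$, which contradicts $N\ge0$. Hence $q<\infty$, and $n\to0$ by \eqref{char}. From $N'\ge-j$ we get $N\le q$. The function $z$ decreases to $\xi-q$. If $\xi-q\ge0$, then $N$ would be nondecreasing by \eqref{Lid}. Therefore $q>\xi$.

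The unstable curve is obtained from the implicit function theorem in a space of exponentially decaying functions, so it depends analytically on $\xi$. Near $(0,\xi-q)$ the line of equilibria is normally attracting, because $\sigma(\xi-q)<0$. The same construction shows that its stable fibers form an analytic foliation of a neighborhood. Since the flow over a finite time is also analytic, $q$ is analytic.
\end{proof}

\subsection{Weak and strong pulses}

Let $G(x)=\int_0^x\sigma$. This function is convex, vanishes only at $0$, and tends to $\infty$ in both directions. We define $\Pi(\xi)>0$ by
\[
G(\Pi(\xi))=G(\xi-q(\xi)).
\]
It is the level at which the next pulse would ignite if the field recovered slowly at a constant rate. The function $\Pi$ is analytic. The next two lemmas show that weak pulses are amplified and strong ones are damped.

\begin{lem}\label{weak}
Let $\ga\le1/30$. As $\xi\to0$, we have $q(\xi)=2\xi+O(\xi^2)$ and $\Pi(\xi)=\xi+c\xi^2+o(\xi^2)$ with $c>0$.
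\end{lem}

\begin{proof}
Let $g(y)=1-\exp(-\La e^{-y})$, so that $n_0=(1+\ga)g$. Set
\[
g_0=\int_0^\infty g\,dy,\qquad g_1=\int_0^\infty yg\,dy,\qquad
d=\frac{1-e^{-\La}}\La=1-\int_0^\infty e^{-y}g\,dy .
\]
Along the pulse we use $x$ as the independent variable. By \eqref{Lid},
\begin{equation}\label{Nx}
0\le(1+\ga)N=\int_x^\xi(\cR[z]-1)\,dx'\le\int_x^\xi(\cR(x')-1)\,dx' .
\end{equation}
Hence $q=O(\xi)$ and $N=O(\xi^2)$. Since $\kappa[z]$ is uniformly comparable to $e^{-y}$, formula \eqref{char} shows that $n$ is comparable to $Ne^{-y}$. So $z=x+O(\xi^2)$. Using $\cR'(0)=(1+\ga)\La$ in \eqref{Nx}, we find
\begin{equation}\label{N2}
N=\tfrac12\La(\xi^2-x^2)+O(\xi^3),\qquad q=2\xi+O(\xi^2).
\end{equation}

We claim that $n=Ng/g_0+o(\xi^2)$ in $L^1$, uniformly in $t$. Take any sequence $\xi\to0$ and any time translations. Along a subsequence, $j/\xi^2$ converges weakly-star to a bounded solution of $\bar j=\kappa_0*\bar j$ on $\mathbb R$. Because $\kappa_0$ is a probability density, every bounded solution of this equation is constant (the Choquet--Deny theorem, \cite[Ch.~XI]{Fel}). By \eqref{char} and dominated convergence, $n(\cdot,0)/\xi^2\to\bar jn_0$ in $L^1$. This proves the claim. Consequently
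\[
\cR(x)-\cR[z]=(1+\ga)\La\int_0^\infty e^{-y}n\,dy+O(\xi^3)
=(1+\ga)\La\frac{1-d}{g_0}N+o(\xi^2).
\]
Since $N$ vanishes at the end of the pulse, \eqref{Nx} and \eqref{N2} give
\begin{equation}\label{e1}
\int_{\xi-q}^\xi\frac{\cR(x)-1}{1+\ga}\,dx=\frac{2\La^2}{3g_0}(1-d)\,\xi^3+o(\xi^3).
\end{equation}

On the other hand, direct calculation yields
\[
\int y\kappa_x\,dy=(1+\ga)\big(g_0+\La(g_0+d)x\big)+O(x^2),\qquad
\int y^2\kappa_0\,dy=2(1+\ga)g_1 .
\]
Expanding the identity $\cR(x)-1=\int\kappa_x(1-e^{-\sigma y})dy$, we get $\sigma'(0)=\La/g_0$ and
\[
\frac{\cR(x)-1}{1+\ga}=g_0\sigma(x)+\frac{\La^2}{g_0}\Big(g_0+d-\frac{g_1}{g_0}\Big)x^2+O(x^3).
\]
We integrate this and compare with \eqref{e1} to obtain
\[
G(\xi-q)-G(\xi)=\frac{2\La^2}{3g_0^2}B\,\xi^3+o(\xi^3),\qquad
B=g_0-\frac{g_1}{g_0}+2d-1 .
\]
The expansion of $\Pi$ follows, with $c=2\La B/(3g_0)$.

It remains to show that $B>0$. The function $1-g$, taken on all of $\mathbb R$, is the Gumbel distribution function. Its mean is $S=\log\La+0.57721\ldots$ and its variance is $\pi^2/6$. The numbers $g_0$ and $2g_1$ are the first two moments of the positive part of this random variable. Hence $g_0\ge S$ and $2g_1\le S^2+\pi^2/6$, so that
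\[
B\ge B_0(\La):=\frac S2-\frac{\pi^2}{12S}+2d-1 .
\]
The hypothesis means that $\La\ge\log31$. At $\La=\log31=3.43398\ldots$ we have $S=1.8109\ldots$ and $B_0>0.905-0.455+0.563-1>0$. Furthermore,
\[
\La B_0'(\La)\ge\frac12+\frac{\pi^2}{12S^2}-\frac2\La .
\]
This is clearly positive for $\La\ge4$. For $3.4\le\La\le4$ we have $S<2$, so it exceeds $0.5+0.2-0.6$. Thus $B>0$.
\end{proof}

\begin{lem}\label{strong}
$\Pi(\xi)<\xi$ for all sufficiently large $\xi$.
\end{lem}

\begin{proof}
Put $\ell=\La e^\xi$ and $\ell_1=(1+\ga)\ell$. Along the pulse, $\kappa=\kappa[z]$ satisfies $\kappa(0,t)\le\ga\ell$ and $\kappa_y=(\al-1-n)\kappa\le(\ell-1)\kappa$. Differentiating $j(t)=\int_{-\infty}^t\kappa(t-s,s)j(s)ds$, we get $j'\le(\ell_1-1)j$. Since $\al$ decreases in $t$ and $f$ increases in $y$, it follows that
\[
f(y+s,t-s)\ge e^{-(\ell_1-1)s}f(y,t)\qquad(s\ge0).
\]
Also $z_t-z_y=-f\le0$, so $\al(y+s,t-s)\ge e^{-s}\al(y,t)$. Now \eqref{char} gives $n\ge\al f/\ell_1$, whence
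\[
-\al_t=\al(n+f)\ge\al f\,(1+\al/\ell_1).
\]
We divide by $1+\al/\ell_1$ and integrate in $t$ and $y$. Because $\iint\al f\,dy\,dt=\int j\,dt$, the result is
\[
q\le\vartheta\ell_1,\qquad
\vartheta=(1+\ga)\int_0^\infty\log\Big(1+\frac{e^{-y}}{1+\ga}\Big)dy<1 .
\]
As $\sigma>-1$, we infer that $G(\xi-q)\le\vartheta\ell_1$.

For fixed $c>1$, dominated convergence gives $\int\kappa_\xi e^{-c\ell y}dy\to\ga/(c-1)$ as $\xi\to\infty$. Hence $\sigma(\xi)\sim\ell_1$, and so $G(\xi)\sim\ell_1$. Therefore $G(\xi-q)<G(\xi)$ for large $\xi$.
\end{proof}

From now on $\ga\le1/30$. By the two lemmas and analyticity, the set
\begin{equation}\label{area}
\mathcal Q_\ga=\{q(\xi)\,;\ \Pi(\xi)=\xi\}
=\Big\{q(\xi)\,;\ \xi>0,\ \int_{\xi-q(\xi)}^\xi\sigma(x)\,dx=0\Big\}
\end{equation}
is finite and nonempty.

\section{From one pulse to the next}\label{S4}

In the limit, the electrons in the gap form a finite nonnegative measure $m$ on $[0,1]$, in the variable $y/Y$. They move with unit speed in the slow time $s=t/T$, and they lower the overvoltage at the cathode to
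\[
\xi(m)=A-\int w\,dm .
\]
Suppose that $\xi=\xi(m)>0$. A pulse then deposits a charge $q=q(\xi)$ at the origin, after which the overvoltage is
\[
x_m(s)=A-qw(s)-\int w(s+s')\,dm(s') .
\]
This function is concave and nondecreasing. It starts at $\xi-q<0$ and equals $A$ for $s\ge1$. Therefore the convex function
\[
\Theta_m(s)=\int_0^s\sigma(x_m(s'))\,ds'
\]
has exactly one positive zero $P=P(m)$, and $x_m(P)>0$.

Let $\tilde m$ be obtained by adding to $m$ an atom of mass $q$ at $0$ and translating to the right by $P$. We call a measure $m^+$ on $[0,1]$ a \emph{successor} of $m$ if $0\le m^+\le\tilde m$, with equality on $[0,1)$. The only freedom concerns an atom sitting exactly at the anode. In every case $\xi(m^+)=x_m(P)>0$.

We use two more linear functionals,
\[
J(m)=\int|w'|\,dm,\qquad Z(m)=\int se^{-2s}\,dm(s).
\]
The first is the rate at which the field recovers. Values at $m^+$ are marked by a plus sign.

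\begin{lem}\label{step}
Every successor satisfies
\[
\xi^+\le\Pi(\xi),\qquad \xi^+(J+w_0q)\ge\Pi(\xi)J^+,\qquad
J^+P\le\xi^+-\xi+q\le(J+w_0q)P .
\]
\end{lem}

\begin{proof}
Almost everywhere on $(0,P)$ we have $J^+\le x_m'\le J+w_0q$, which gives the last assertion. Let $s_0$ be the zero of $x_m$, and let $I=\int_0^{s_0}|\sigma(x_m)|\,ds=\int_{s_0}^P\sigma(x_m)\,ds$. Then
\[
G(\Pi(\xi))=\int_0^{s_0}|\sigma(x_m)|\,x_m'\,ds,\qquad
G(\xi^+)=\int_{s_0}^P\sigma(x_m)\,x_m'\,ds .
\]
Since $x_m'$ is nonincreasing, $\xi^+\le\Pi(\xi)$. Convexity of $G$ then gives
\[
J^+I\le G(\xi^+)\le\frac{\xi^+}{\Pi(\xi)}G(\Pi(\xi))\le\frac{\xi^+}{\Pi(\xi)}(J+w_0q)I.\qedhere
\]
\end{proof}

\begin{pro}\label{trap}
There are positive constants $A_0,\xi_*,Z_*,c_0$, depending only on $R$ and $\ga$, such that for $A\ge A_0$ the convex, weakly compact set
\[
\cT_A=\{m\,;\ \xi(m)\le\xi_*,\quad Z(m)\le2Z_*A,\quad A\,\xi(m)\ge c_0J(m)\}
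\]
has the following properties.
\begin{enumerate}
\item[\rm(i)] On $\cT_A$, each of $\xi$, $q$, $J/A$ and $AP$ lies between two positive constants that depend only on $R$ and $\ga$.
\item[\rm(ii)] Every successor of a member of $\cT_A$ satisfies the three defining inequalities strictly.
\item[\rm(iii)] In every infinite chain of successors starting from $m=0$, some member satisfies them strictly.
\end{enumerate}
\end{pro}

\begin{proof}
By Lemmas \ref{weak} and \ref{strong}, there are $c_1>0$ and $0<\xi_1<\xi_2$ such that
\[
\Pi(\xi)\ge\xi(1+2c_1q(\xi))\ \text{ for }\xi\le\xi_1,\qquad \Pi(\xi)<\xi\ \text{ for }\xi\ge\xi_2 .
\]
Choose $\xi_*>\xi_2$ larger than $\sup_{(0,\xi_2]}\Pi$. Then $\Pi<\xi_*$ on $(0,\xi_*]$. Let
\[
q_*=\sup_{(0,\xi_*]}q,\qquad \Pi_*=\min_{[\xi_1,\xi_*]}\Pi,\qquad
A_0=\max\Big\{2\xi_*,\ q_*,\ \frac{2w_0}{c_1w_1}\Big\}.
\]

Suppose that $0<\xi\le\xi_*$. Then $0<\xi^+<\xi_*$ and $J\ge w_1\int w\,dm\ge w_1A/2$, and the same bound holds for $J^+$. In particular $w_0/J\le c_1$. Lemma \ref{step} therefore gives
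\begin{equation}\label{Lyap}
\frac{\xi^+}{J^+}\ge\frac{1+2c_1q}{1+c_1q}\,\frac\xi J\quad\text{if }\xi\le\xi_1,\qquad
\frac{\xi^+}{J^+}\ge\frac{\Pi_*}{J+w_0q_*}\quad\text{if }\xi\ge\xi_1 .
\end{equation}
Next, $\zeta(s)=se^{-2s}$ satisfies $\zeta(0)=0$ and $\zeta'+\zeta/2\le w/w(2/3)$ on $[0,\infty)$. During the translation, the integral of $w$ equals $A-x_m\le2A$. With $Z_*=4/w(2/3)$, we deduce
\begin{equation}\label{Z}
Z^+-Z_*A\le e^{-P/2}(Z-Z_*A).
\end{equation}
Since $w+\zeta$ has a positive minimum on $[0,1]$, the mass of $m$ is at most $C(A+Z)$. So $Z\le2Z_*A$ implies $J+w_0q_*\le C_1A$, where $C_1$ depends only on $R$. We set $c_0=\Pi_*/(2C_1)$.

On $\cT_A$ we have $J\ge w_1A/2$ and hence $\xi\ge c_0w_1/2$. Now (i) follows from the last assertion of Lemma \ref{step}, and (ii) follows from \eqref{Lyap} and \eqref{Z}.

For (iii), let $m_k$ be such a chain. As long as $\xi_k\in[\xi_2,A]$, it decreases by at least a fixed amount at each step. So eventually $\xi_k<\xi_*$. Then $Z_k$ and $J_k$ are bounded by \eqref{Z}, and $\inf\xi_k/J_k>0$ by \eqref{Lyap}. It follows that $\xi_k$, $q_k$ and $P_k$ are bounded away from zero. Hence $Z_k<2Z_*A$ for all large $k$. Because $\xi_k/J_k$ is bounded, the first case in \eqref{Lyap} cannot persist forever. After the second case occurs at a large index, we have $\xi/J\ge2c_0/A$.
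\end{proof}

\section{Uniform estimates}\label{S5}

We return to \eqref{P}, with $A\in[A_0,A_1]$. Fix a compact interval $X$ containing $[\xi-q(\xi),A_1]$ for every $\xi\in(0,A_1]$. Fix $\beta\in(0,\frac14)$ such that $\sigma\ge-1+4\beta$ on $X$.

A \emph{state} is a pair $U=(n,f)$ of nonnegative functions on $[0,Y]$ that vanish at $Y$, with $n$ Lipschitz and $f$ continuous. We write
\[
\|U\|=\sup\om^{2\beta-1}n+\sup\om^\beta f,\qquad N=\int_0^Yn\,dy,\qquad x=A+u(0).
\]
We denote by $m$ the image of the measure $\mu f\,dy$ under $y\mapsto y/Y$, and by $|m|$ its mass. The \emph{total charge} $N+|m|$ bounds $|u|$, by \eqref{Pb}. Constants $c,C$ are independent of $\ve$, and $o(1)$ refers to $\ve\to0$. Constants denoted $C_\sharp$ may depend on all the parameters.

\begin{lem}\label{local}
A state with $\de(N+|m|)\le\frac12$ generates a unique local solution, with $n$ Lipschitz and with $f$ continuous, and classical for $t>0$. The solution continues as long as this inequality holds and $\sup(n+f)$ stays bounded. It satisfies
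\begin{equation}\label{grad}
|f_y|\le C_\sharp(1+t^{-1/2}),
\end{equation}
where $C_\sharp$ depends on the solution only through $\sup(n+f)$. It depends continuously on the data in the maximum norm, if the Lipschitz constants of the initial $n$ are bounded. Once $j$ is positive, it stays positive.
\end{lem}

\begin{proof}
Given nonnegative continuous functions $(\bar n,\bar f)$ near the data, with $\bar n$ Lipschitz in $y$, compute $v,\al,j$ from them. Solve the resulting linear electron equation for $f$. Then solve $n_t-vn_y=\de(\mu f-\bar n)n+\al f$ along characteristics. Both $f$ and $n$ are nonnegative.

The electron equation has the form $\mu f_t-(Df_y)_y=O(|f|+|f_y|)$, with bounded Neumann data at $0$. The gradient of the heat semigroup has norm $O(t^{-1/2})$. The contribution of the Neumann data to $Df_y$ is bounded, by the maximum principle applied to $Df_y$. So \eqref{grad} follows from Gronwall's inequality on unit time intervals. As its right side is locally integrable, $n$ stays Lipschitz.

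Changing $(\bar n,\bar f)$ by $d$ in the maximum norm changes $f$ by $O(t^{1/2}d)$ and $n$ by $O(td)$. Here the constants involve the Lipschitz bound. The contraction principle gives existence, uniqueness and continuous dependence. Continuation follows because the equation for $n_y$ is linear in $n_y$, with bounded coefficient and integrable source. Since $j$ is Lipschitz, $f$ is classical for $t>0$ by Schauder theory. The last statement follows from the strong maximum principle for $f$.
\end{proof}

We shall repeatedly use $N'=\int\al f\,dy-j$ and the following inequality. If $\psi\ge0$ is continuous and piecewise smooth, then integration by parts gives
\begin{equation}\label{test}
\frac d{dt}\int\mu f\psi\,dy\le\ga j\psi(0)+\nu(\psi_yf)(0)
+\int f\big(\mu\psi_t+v\psi_y+(D\psi_y)_y+\al\psi\big)dy .
\end{equation}
Jumps of $\psi_y$ are counted as point masses, and equality holds if $\psi(Y)=0$. The choice $\psi=1$ gives
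\begin{equation}\label{charge}
N(t)+|m(t)|\le|m(0)|+(1+\ga)\int_0^tj\,dt'+2N(t).
\end{equation}

\subsection{Bounds in terms of the charge}

In the rest of this section we fix $M$, take $\ve$ small depending on $M$, and assume
\begin{equation}\label{H}
\|U(0)\|\le1,\qquad \mu f(y,0)\le\vartheta e^{y/Y}\ \text{ with }\vartheta\le1,\qquad
N(t)+|m(t)|\le M
\end{equation}
on the time interval under consideration, which begins at $t=0$. Constants may depend on $M$.

\begin{lem}\label{apriori}
Under \eqref{H} we have $\|U(t)\|\le C$. Moreover, for $s\le t$,
\begin{gather}
\|U(t)\|\le Ce^{-c(t-s)}\|U(s)\|+C\int_s^te^{-c(t-t')}j(t')\,dt',\label{a}\\
|x'+(1+\ga)j|\le C/T,\label{b}\\
\mu f\le\vartheta e^{y/Y-t/(2T)}+C\mu,\label{c}\\
\sup\om^{-1/2}|n_y(t)|\le e^{-ct}\sup\om^{-1/2}|n_y(0)|+C_\sharp.\label{d}
\end{gather}
In particular, the solution exists as long as its total charge is at most $M$.
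\end{lem}

\begin{proof}
By a continuity argument we may assume $\|U\|\le\de^{-1/2}$ and $\mu f\le4$, since the conclusions improve both bounds. Then $v=1+O(\de)$, $v_y=o(1)$ and $\al\le C\om$. Define
\[
\chi=\om^{-\beta}e^{K(1-\om)},\qquad \psi=\chi^{-2},\qquad\text{so that}\quad \chi'/\chi=(\beta+K\om)/r .
\]
For a large constant $K$ and small $\ve$,
\begin{equation}\label{chi}
(v\chi-D\chi')_y-\al\chi\ge c\chi,\qquad (v\chi-D\chi')(0)\ge\tfrac12,\qquad
v\psi'+(D\psi')'+\al\psi\le-c\psi .
\end{equation}

Let $y_c(t')$, $s\le t'\le t$, be an ion characteristic, so that $y_c'=-v$. If it issues from the anode, we set $y_c=Y$ at earlier times. Apply \eqref{test} to $\psi\Psi$, where
\[
\Psi=\exp\Big(-\frac{(y-y_c)_+}{2R^4\nu}\Big).
\]
For $y>y_c$, the terms in which $\Psi$ is differentiated add up to at most $\psi\Psi(-\frac12+o(1))/(2R^4\nu)$, which is negative. The corner at $y_c$ contributes at most $-(f\psi)(y_c)/(2R^4)$. Thus $F=\int f\psi\Psi\,dy$ satisfies
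\[
\mu F'+cF+c\,(f\psi)(y_c)\le\ga j,\qquad F(s)\le C\|U(s)\| .
\]
On the other hand, $H=(\om^{2\beta-1}n)(y_c)$ satisfies $H'\le-cH+C(f\psi)(y_c)$. Adding a multiple of the first inequality to the second and integrating, we obtain \eqref{a} for the ion part of the norm, and hence the same bound for $j(t)$. By \eqref{chi}, comparison with a multiple of $e^{-ct}\chi$ gives
\[
f(y,t)\le C\chi(y)\Big(e^{-c(t-s)}\|U(s)\|+\sup_{s\le t'\le t}e^{-c(t-t')}j(t')\Big).
\]
This completes the proof of \eqref{a}.

With $W(y)=w(y/Y)$ we have $x=A+\int W(n-\mu f)\,dy$. Therefore
\[
x'+(1+\ga)j=-\int W'v(n+f)\,dy-\int(DW')'f\,dy-\nu W'(0)f(0).
\]
The right side is $O(1/T)+O(\de\|U\|)$, which is bounded. Since $|x-A|\le M$, the integral of $j$ over any interval of length at most one is bounded. Now \eqref{a} gives $\|U\|\le C$, and then \eqref{b} follows.

Next, $\mu f_t+vf_y-(Df_y)_y\le(\al+\de n)f\le C\om^{1-3\beta}$, and the flux at $y=0$ is bounded. The function $\mu^{-1}\vartheta e^{y/Y-t/(2T)}+C'(2-\om^{1-3\beta})$ is a supersolution for large $C'$. This proves \eqref{c}. Finally,
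\[
(\partial_t-v\partial_y)n_y=(2v_y-\de n)n_y+\de\mu nf_y+(\al f)_y .
\]
The coefficient of $n_y$ is $o(1)$, while the weight $\om^{-1/2}$ produces damping at the rate $v/(2r)$. So \eqref{d} follows from \eqref{grad}.
\end{proof}

\begin{lem}\label{transport}
Assume \eqref{H} and $\|U(0)\|\le T^{-1/4}$. Fix $s_0>0$ and a continuous function $\zeta\ge0$ on $[0,\infty)$. Uniformly for $t\le s_0T$,
\[
\int\zeta\,dm(t)\le\int\zeta\Big(\cdot+\frac tT\Big)dm(0)
+(1+\ga)\int_0^t\zeta\Big(\frac{t-t'}T\Big)j\,dt'+\zeta(0)N(t)+o(1),
\]
with equality if $\zeta=0$ on $[1,\infty)$. In particular,
\begin{equation}\label{field}
x(t)=A-\int w\Big(\cdot+\frac tT\Big)dm(0)-(1+\ga)\int_0^tw\Big(\frac{t-t'}T\Big)j\,dt'+o(1).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{b} and \eqref{a}, $\int_0^t(j+N)dt'\le C$. So by uniform approximation we may take $\zeta$ smooth. Use \eqref{test} with $\psi(y,t')=\zeta(y/Y+(t-t')/T)$. We have
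\[
\mu\psi_{t'}+v\psi_y+(D\psi_y)_y=O(\de/Y),\qquad \int f\,dy\le M/\mu,\qquad (\psi_yf)(0)=O(1/Y),
\]
and $\int\al f\psi\,dy=\psi(0,t')(N'+j)+O(1/Y)$. Over a time $s_0\mu Y$ the errors add up to $O(\de+\mu)$. Integration by parts turns the term containing $N'$ into $\zeta(0)N(t)+o(1)$. This proves the first assertion. For \eqref{field}, take $\zeta=w$ and use $x=A+N-\int w\,dm+O(\de)$.
\end{proof}

\subsection{Growth and decay of a weak discharge}

\begin{lem}\label{growth}
For $0<\eta<\beta$ there are $\eta_1,C>0$ such that the following holds for small $\ve$. Assume \eqref{H}. Let $\bar x:[t_1,t_2]\to X$ be Lipschitz, and suppose that $|\bar x'|$, $|x-\bar x|$ and $N$ are at most $\eta_1$ on $[t_1,t_2]$. Then, on this interval,
\begin{equation}\label{lower}
\int_{t_1}^tj(t')\exp\Big(\int_{t'}^t(\sigma(\bar x)-\eta)\Big)dt'\le C\big(N(t)+\mu\|U(t)\|\big).
\end{equation}
If also $t_2-t_1\le s_0T$, and $\ve$ is small depending on $s_0$, then
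\begin{equation}\label{upper}
j(t)\le C\|U(t_1)\|\exp\int_{t_1}^t(\sigma(\bar x)+\eta).
\end{equation}
\end{lem}

\begin{proof}
Write $\sigma=\sigma(\bar x(t))$ and $\bar\al=\La e^{\bar x-y}$. For bounded $y$ we have
\begin{equation}\label{alpha}
\al=(1+o(1))\,\La\exp\Big(x-\int_0^yn-y\Big).
\end{equation}
Both $\al$ and $\bar\al$ are at most $C\om$ everywhere. Hence $|\al-\bar\al|\le(C\eta_1+o(1))\om^{1-\beta}$.

\emph{Lower bound.} Let $\al_-=(1-\eta_2)\bar\al$. On $[0,y_0]$ define
\[
\varphi=e^{-(\sigma-\eta/2)y},\qquad
\psi_0(y)=\int_y^{y_0}(\al_-\varphi)(y')\exp\Big(\int_y^{y'}\al_-\Big)dy',
\]
and set both functions equal to zero for $y>y_0$. Then $\partial_y\psi_0=-\al_-(\varphi+\psi_0)$. By \eqref{sig}, we can fix $\eta_2$ small and $y_0\ge2$ large so that $\ga\psi_0(0)\ge1+2c$ for all $\bar x\in X$. Let
\[
\psi=\psi_0-C_1\nu e^{-y/\nu}(1-y)_+^3 ,
\]
with $C_1$ so large that $\psi_y(0)\ge0$. For small $\ve$ we have $\psi\ge0$. The operator $v\partial_y+\partial_yD\partial_y$ applied to the correction gives $O(\de+\nu)$, because its leading terms cancel. The corner of $\psi$ at $y_0$ is convex. If $\eta_1$ and $\ve$ are small, then on $[0,y_0)$
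\[
\mu\psi_t+v\psi_y+(D\psi_y)_y+\al(\varphi+\psi)=(\al-\al_-)(\varphi+\psi_0)+o(1)\ge c
\]
and $\varphi_t-v\varphi_y\ge(\sigma-\eta)\varphi$. The ions entering through $y_0$ contribute a nonnegative term. By the equality case of \eqref{test}, the quantity $I=\int_0^{y_0}(n\varphi+\mu f\psi)dy$ therefore satisfies
\[
I'\ge(\sigma-\eta)I+cj,\qquad 0\le I\le C(N+\mu\|U\|).
\]
Integration gives \eqref{lower}.

\emph{Upper bound.} Regard \eqref{Pa} as a linear system with given $v$ and $\al$. With $n_{\bar x}$ from \eqref{sig} and $\chi$ from \eqref{chi}, let
\[
\hat n=n_{\bar x}+\eta_3\om^{1-2\beta},\qquad
\hat f=\ga\exp\int_0^y\bar\al+\eta_3\chi,\qquad
E(t)=\exp\int_{t_1}^t(\sigma+\eta).
\]
We claim that $E(\hat n,\hat f)$ is a supersolution. After division by $E$, its excess in the electron equation is at least $(c\eta_3-C\eta_1-o(1))\chi$. Its excess in the cathode condition is at least $(\frac12-\ga)\eta_3-o(1)$. For $y\le2s_0T$ we have $r=1+O(\mu)$. There, by the choice of $\beta$, the excess in the ion equation is at least
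\[
\eta\,n_{\bar x}+\eta_3\big(2\beta\om^{1-2\beta}-C\om^{1-\beta}\big)-(C\eta_1+o(1))\om^{1-2\beta}.
\]
Outside a fixed bounded interval, $C\om^{1-\beta}\le\beta\om^{1-2\beta}$. Inside it, $C\eta_3\om^{1-\beta}\le\eta n_{\bar x}$ if $\eta_3$ is small. So all three excesses are positive when $\eta_1$ and $\ve$ are small.

Since $v<2$, no ion characteristic enters the triangle $y\le2(t_2-t)$ through its sloping side. Ions affect electrons only through $j$, and both couplings have nonnegative coefficients. The comparison principle thus applies, with the ions restricted to this triangle. As $U(t_1)\le C\|U(t_1)\|(\hat n,\hat f)$, we obtain \eqref{upper}.
\end{proof}

\section{One cycle of the discharge}\label{S6}

\begin{defn}
A state is \emph{quiet} if $\ \|U\|\le T^{-1/4}$, $\ N\ge T^{-1}$ and $\ \mu f\le e^{y/Y}$.
\end{defn}

The quiet states form a convex set. They have little charge near the cathode, but they may have a large charge in the gap.

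\begin{pro}\label{cycle}
Consider a sequence of parameters along which $\ve\to0$ and $A$ converges in $[A_0,A_1]$. Take quiet initial states whose measures converge weakly to $m$. Suppose that $\xi=\xi(m)>0$, where the limiting value of $A$ is used. Let $q=q(\xi)$ and $P=P(m)$, and fix $P_0\in(0,P)$. Far enough along the sequence, the solution satisfies \eqref{H} with $M=|m|+3q+1$ up to and slightly beyond the unique time $t^+$ determined by
\begin{equation}\label{return}
\int_{P_0T}^{t^+}j\,dt=T^{-1/2}.
\end{equation}
Moreover, the following statements hold.
\begin{enumerate}
\item[\rm(i)] $t^+/T\to P$ and $(1+\ga)\int_0^{t^+}j\,dt\to q$.
\item[\rm(ii)] For every $\eta\in(0,\frac12)$ there are $\tau,c_*$ such that eventually the solution fires once in $[0,t^+]$.
\item[\rm(iii)] Eventually $U(t^+)$ is quiet. Every weak limit of $m(t^+)$ is a successor of $m$.
\end{enumerate}
\end{pro}

\begin{proof}
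We work up to the first time at which the total charge reaches $M$, or \eqref{return} holds, or $t=(P+1)T$. We shall see that \eqref{return} happens first.

\emph{Step 1: ignition.} Take $\rho$ from Lemma \ref{pulse}. Let $t_0$ be the first time at which $\int_0^tj=h$, where $h>0$ is a small constant. Before this time, \eqref{a} and \eqref{charge} give $\|U\|\le Ch+o(1)$ and keep the total charge below $M$. For $t\le\min\{t_0,\sqrt T\}$, formula \eqref{field} gives $|x-\xi|\le Ch+o(1)$. So for small $h$ we may use \eqref{lower} with $\bar x=\xi$ and $\eta<\sigma(\xi)-\rho$. It yields
\begin{equation}\label{ign}
\int_0^tj(t')e^{\rho(t-t')}dt'\le C\qquad\text{for }t\le\min\{t_0,\sqrt T\}.
\end{equation}
Initially $N\ge1/T$ and $n\le e^{-y/(2R)}$. Hence ions of mass at least $1/(2T)$ lie in $y\le C\log T$, and they reach the cathode within time $2C\log T$. Together with \eqref{ign}, this forces $t_0=O(\log T)$. On the other hand $t_0\to\infty$, because \eqref{a} and $j\le2\|U\|$ imply $\|U(t)\|\le Ce^{Ct}T^{-1/4}$. Now \eqref{ign} at $t=t_0$, along with \eqref{a} and \eqref{field}, gives
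\begin{equation}\label{back}
\int_0^tj+\|U(t)\|+|x(t)-\xi|\le Ce^{\rho(t-t_0)}+o(1)\qquad(t\le t_0).
\end{equation}

\emph{Step 2: the pulse.} Translate $t_0$ to the origin. By Lemma \ref{apriori}, the functions $n,f,j$ are locally bounded, and $x$ and $\int_0^yn$ are locally equi-Lipschitz in $(y,t)$. Along a subsequence, the former converge weakly-star and the latter converge locally uniformly. By \eqref{alpha}, $\al$ also converges locally uniformly. So does $N$, since $n\le C\om^{1/2}$.

We can therefore pass to the limit in the weak forms of both equations. For compactly supported $\psi$, the equality \eqref{test} becomes
\[
\int\ga j\psi(0,t)\,dt+\iint f(\psi_y+\al\psi)\,dy\,dt=0,
\]
which means that $f=\ga j\exp\int_0^y\al$. The limiting ion equation and the bound $n\le Ce^{-(1-2\beta)y}$ give \eqref{char}. Thus the limit is a continuous solution of \eqref{L}. It is nonnegative, it has $\int_{-\infty}^0j=h$, and it satisfies \eqref{anc} by \eqref{back}. By Lemma \ref{pulse} it is the pulse ignited at $\xi$, and the whole sequence converges.

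In the limit, the right side of \eqref{charge} is at most $|m|+3q$. So the total charge cannot reach $M$ within a bounded time after $t_0$. In the original time variable, put $t_1=t_0+\tau_1$. By \eqref{a} and \eqref{back},
\begin{equation}\label{after}
\lim_{\tau_1\to\infty}\limsup_{\ve\to0}
\Big(\|U(t_1)\|+\Big|(1+\ga)\int_0^{t_1}j-q\Big|\Big)=0 .
\end{equation}

\emph{Step 3: recovery.} Let $\bar x(t)=x_m(t/T)$ and $\Theta=\Theta_m$. Take any $\eta\in(0,\beta)$ with $\Theta(P_0)+\eta P_0<0$, and let $\eta_1$ be given by Lemma \ref{growth}. Since $t_1=o(T)$, we see from \eqref{field}, \eqref{a} and \eqref{after} that, for large $\tau_1$ and then small $\ve$,
\begin{equation}\label{close}
|x(t)-\bar x(t)|+N(t)\le\frac{\eta_1}2+C\int_{t_1}^tj\qquad(t\ge t_1).
\end{equation}
So Lemma \ref{growth} applies as long as the last term is at most $\eta_1/2$.

Because $\sigma(\bar x)$ is nondecreasing, the average of $\sigma(\bar x)+\eta$ over $[t_1,t]$ is at most $\Theta(P_0)/P_0+\eta+o(1)<0$ for $t\le P_0T$. Hence \eqref{upper} gives $\int_{t_1}^tj\le C\|U(t_1)\|$ there, with $C$ independent of $\tau_1$. For large $\tau_1$, a continuity argument shows that the lemma applies up to $P_0T$. After that time, the integral of $j$ increases by at most $T^{-1/2}$ before we stop. So the lemma applies until we stop, and
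\begin{equation}\label{tail}
\int_{t_1}^tj\le C\|U(t_1)\|+T^{-1/2}.
\end{equation}
By \eqref{charge}, the total charge stays below $M$.

By Step 2, $\int_{t_1}^{t_1+1}j$ has a positive limit. Thus \eqref{upper} and \eqref{lower} give, for $t\ge t_1+1$,
\begin{equation}\label{logs}
\frac{\log j(t)}T\le\Theta\Big(\frac tT\Big)+(P+1)\eta+o(1),\qquad
\Theta\Big(\frac tT\Big)\le(P+1)\eta+o(1).
\end{equation}
Here $\eta$ is arbitrarily small, while $\Theta<0$ on $(0,P)$ and $\Theta>0$ on $(P,\infty)$. The second inequality shows that we stop by the time $(P+o(1))T$, and hence at $t^+$. The first shows that $t^+\ge(P-o(1))T$. It also shows that $j\le e^{-cT}$ when $t/T$ lies in a compact subset of $(0,P)$. The time $t^+$ is unique because $j>0$ after $t_0$. Together with \eqref{back}, \eqref{after} and \eqref{tail}, these facts prove (i) and (ii).

\emph{Step 4: the new state.} From \eqref{a} with $s=P_0T$ we get $\|U(t^+)\|\le CT^{-1/2}$. From \eqref{c} we get $\mu f(y,t^+)\le e^{y/Y}$. Choose $P_1\in(P_0,P)$ with $\sigma(x_m(P_1))>0$, and take $\eta$ in Step 3 smaller than this number. By \eqref{logs}, at least half of the integral in \eqref{return} comes from $[P_1T,t^+]$. So \eqref{lower} yields
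\[
\tfrac12T^{-1/2}\le CN(t^+)+C\mu T^{-1/2}.
\]
Hence $N(t^+)\ge cT^{-1/2}$, and $U(t^+)$ is quiet.

Finally, the measure $(1+\ga)j\,dt$ on $[0,t^+]$, written in the variable $t/T$, converges to an atom of mass $q$ at $0$. By Lemma \ref{transport}, any weak limit $m^+$ of $m(t^+)$ satisfies $\int\zeta\,dm^+\le\int\zeta\,d\tilde m$ for all continuous $\zeta\ge0$, with equality if $\zeta=0$ on $[1,\infty)$. So $m^+$ is a successor of $m$.
\end{proof}

\begin{lem}\label{seed}
Let $\ve$ be small. Let $U(0)\ne0$ be a state with $\|U(0)\|+|m(0)|\le1/T$ and $\mu f\le\frac12$. Then at some time the solution is quiet and $|m|\le CT^{-1/2}$.
\end{lem}

\begin{proof}
We use \eqref{H} with $M=1$ and $\vartheta=\frac12$. As long as $\int_0^tj\le T^{-1/2}$, the estimates \eqref{a} and \eqref{charge} bound $\|U\|$, the total charge and $|x-A|$ by $CT^{-1/2}$. So \eqref{lower}, with $\bar x=A$ and $\eta<\sigma(A_0)$, gives
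\[
\int_0^tj(t')e^{c(t-t')}dt'\le CN(t)+C\mu T^{-1/2}\le C .
\]
The function $j$ eventually becomes positive, since either there are ions initially or the electrons create some. Hence this inequality cannot hold for all time, and $\int_0^tj$ reaches $T^{-1/2}$. At that moment the inequality gives $N\ge cT^{-1/2}$. In view of \eqref{c}, the state is quiet.
\end{proof}

\section{Trains of pulses}\label{S7}

Let $\mathcal S$ be the set of quiet states whose measures belong to $\cT_A$. By Proposition \ref{trap}(i), we can fix $P_0>0$ below the infimum of $P$ over all the sets $\cT_A$ with $A\in[A_0,A_1]$.

\begin{proof}[Proof of Theorem \ref{T1}]
Choose $C_0$ so that $q$ and $AP$ lie in $[2/C_0,C_0/2]$ on every $\cT_A$.

We first claim that there are $\ve_0,\tau,c_*$ such that, for $\ve<\ve_0$, every solution starting in $\mathcal S$ has the following properties. It exists up to and slightly beyond the time $t^+$ of \eqref{return}, with total charge bounded by a constant that depends only on $R,\ga,A_1$. It fires once in $[0,t^+]$, with charge and length obeying \eqref{bounds}. Finally, $U(t^+)\in\mathcal S$.

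Otherwise there would be a sequence of counterexamples with $\ve\to0$, $\tau\to\infty$ and $c_*\to0$. Along a subsequence, $A$ converges and the initial measures converge to a member of the limiting set $\cT_A$. Proposition \ref{cycle} then gives all the stated properties except $m(t^+)\in\cT_A$. That one follows from Proposition \ref{trap}(ii), since $\xi$, $J$ and $Z$ are weakly continuous. This contradiction proves the claim.

We next claim that, for small $\ve$, every solution in Lemma \ref{seed} enters $\mathcal S$. Otherwise take a sequence of counterexamples with $\ve\to0$ and $A$ convergent. By Lemma \ref{seed}, they pass through quiet states whose measures tend to $0$. Apply Proposition \ref{cycle} repeatedly, with a suitable $P_0$ at each step, and extract a diagonal subsequence. We obtain an infinite chain of successors of $0$, each of which is a limit of measures of quiet states on these solutions. By Proposition \ref{trap}(iii), one member of the chain satisfies the inequalities defining $\cT_A$ strictly. So the solutions far along the subsequence do enter $\mathcal S$, which is a contradiction.

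For fixed parameters, the hypotheses of Lemma \ref{seed} hold for all nonzero states that are small enough in the maximum norm. Let $t_1$ be a time at which the solution lies in $\mathcal S$, and iterate the first claim. By \eqref{bounds}, the resulting times $t_k$ tend to infinity. Boundedness follows from Lemma \ref{apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Fix the parameters. We have just seen that $\mathcal S$ is nonempty. For large $K_\sharp$, the set
\[
\mathcal K=\{U\in\mathcal S\,;\ \sup\om^{-1/2}|n_y|\le K_\sharp\}
\]
is a nonempty, closed and convex subset of $C[0,Y]\times C[0,Y]$. By \eqref{d} and $t^+\ge P_0T$, the return map $U(0)\mapsto U(t^+)$ sends $\mathcal K$ into itself if $K_\sharp$ is large enough. Its image is relatively compact by \eqref{grad}. Since $j>0$ near $t^+$, Lemma \ref{local} shows that $t^+$, and hence the map itself, is continuous. Schauder's theorem provides a fixed point.

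The solution starting at this point has period $p=t^+$, fires once per period, and satisfies \eqref{bounds}. By the strong maximum principle and the ion equation, both densities are positive for $0\le y<Y$.

It remains to prove \eqref{law}. Take any sequence of such solutions with $\ve\to0$, along which $A$ and the initial measures converge. By Proposition \ref{cycle}, the limit $m\in\cT_A$ is its own successor, the charges converge to $q(\xi)$, and $p/T\to P$. Lemma \ref{step}, with $\xi^+=\xi$ and $J^+=J$, gives
\[
\xi\le\Pi(\xi)\le\xi\,(1+w_0q(\xi)/J)\le\xi+C/A .
\]
By Proposition \ref{trap}(i), $\xi$ lies in a compact subset of $(0,\infty)$, and both this subset and $C$ depend only on $R$ and $\ga$. Let $\theta(A)$ be the supremum of $\operatorname{dist}(q(\xi),\mathcal Q_\ga)$ over those $\xi$ in this subset for which $|\Pi(\xi)-\xi|\le C/A$. By continuity, $\theta(A)\to0$ as $A\to\infty$.

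Since $m$ is its own successor, its restriction to $[0,1)$ consists of atoms of mass $q(\xi)$ at $P,2P,\dots$. Therefore $A-\xi=q(\xi)\sum_{k\ge1}w(kP)$. As $w$ decreases from $1$ to $0$, the sum differs by at most $1$ from
\[
\frac1P\int_0^1w\,ds=\frac1P\cdot\frac{R+2}{2(R^2+R+1)} .
\]
Thus both inequalities in \eqref{law} hold strictly in the limit, provided that $C_0>\xi_*+q_*$. By compactness they hold for all $\ve<\ve_0$, after decreasing $\ve_0$ if necessary.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bu} C. Budd, Coronas and the space charge problem, European J. Appl. Math. 2 (1991).

\bibitem{CL} S.-N. Chow and K. Lu, Invariant manifolds for flows in Banach spaces, J. Differential Equations 74 (1988).

\bibitem{DS} P. De Maesschalck and S. Schecter, The entry-exit function and geometric singular perturbation theory, arXiv:1511.01815.

\bibitem{Fel} W. Feller, An Introduction to Probability Theory and Its Applications, Vol. II, 2nd ed., Wiley, 1971.

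\bibitem{Fe} N. G. C. Ferreira et al., Numerical investigation of stability of low-current needle-to-plane negative corona discharges in air, Plasma Sources Sci. Technol. 34 (2025), 085002.

\bibitem{He} R. He, Asymptotic stability of stationary solutions of a drift-diffusion system for electrical discharge in MEMS micro-gaps, arXiv:2612.07893.

\bibitem{HW} T.-H. Hsu and G. S. K. Wolkowicz, A criterion for the existence of relaxation oscillations with applications to predator-prey systems and an epidemic model, arXiv:1811.08307.

\bibitem{LG} W. L. Lama and C. F. Gallo, Systematic study of the electrical characteristics of the ``Trichel'' current pulses from negative needle-to-plane coronas, J. Appl. Phys. 45 (1974).

\bibitem{Mo} R. Morrow, Theory of negative corona in oxygen, Phys. Rev. A 32 (1985).

\bibitem{Na} A. P. Napartovich et al., A numerical simulation of Trichel-pulse formation in a negative corona, J. Phys. D 30 (1997).

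\bibitem{SS1} W. A. Strauss and M. Suzuki, Large amplitude stationary solutions of the Morrow model of gas ionization, Kinet. Relat. Models 12 (2019).

\bibitem{SS2} W. A. Strauss and M. Suzuki, Steady states of gas ionization with secondary emission, arXiv:2003.10796.

\bibitem{SS3} W. A. Strauss and M. Suzuki, Ionized gas in an annular region, arXiv:2403.13174.

\bibitem{SS4} W. A. Strauss and M. Suzuki, High-voltage ionized gas with spherical cathode emission, arXiv:2512.17159.

\bibitem{ST1} M. Suzuki and A. Tani, Time-local solvability of the Degond--Lucquin-Desreux--Morrow model for gas discharge, SIAM J. Math. Anal. 50 (2018).

\bibitem{ST2} M. Suzuki and A. Tani, Bifurcation analysis of the Degond--Lucquin-Desreux--Morrow model for gas discharge, J. Differential Equations 268 (2020).

\bibitem{Tr} G. W. Trichel, The mechanism of the negative point to plane corona near onset, Phys. Rev. 54 (1938).

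\end{thebibliography}

\end{document}
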